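\documentclass[12pt]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title[Complex Hessian flows]{The Subsolution Theorem for Complex Hessian Flows: Existence and Uniqueness without Semi-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complex Hessian flows whose right-hand side involves an arbitrary Radon measure, on compact Hermitian manifolds with or without boundary. We prove that the Cauchy--Dirichlet problem has a bounded pluripotential solution if and only if it has a bounded subsolution with the prescribed lateral values. On strictly $m$-pseudoconvex manifolds and on closed manifolds this gives explicit necessary and sufficient conditions on the measure and the boundary data.

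The solution is unique among all bounded parabolic potentials. No semi-concavity in time is required of the data or of the functions compared, which is new already for the Monge--Amp\`ere flow in a ball. The proofs rest on a discrete inequality of Alexandrov--Bakelman--Pucci type, an implicit time discretization, and an approximate chain rule for Hessian measures in the presence of torsion.
\end{abstract}
\maketitle

\section{Introduction}

In the pluripotential theory founded by Bedford--Taylor \cite{BT82}, the definitive existence result for bounded solutions is Ko\l odziej's subsolution theorem \cite{Ko95}: the Dirichlet problem for the Monge--Amp\`ere equation is solvable as soon as it has a subsolution. Weak solutions of complex Hessian equations were introduced by B\l ocki \cite{Bl05}. Ko\l odziej--Nguyen \cite{KN26} extended the theory, including the subsolution theorem, to Hermitian background metrics.

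The parabolic theory is due to Guedj--Lu--Zeriahi \cite{GLZ21,GLZ20}, who solved Monge--Amp\`ere flows with almost everywhere positive $L^p$ densities. Kang \cite{Ka25a,Ka25b,Ka26} treated more general measures for the same operator. For the Hessian operator, Sun \cite{Sun26} solved the Cauchy--Dirichlet problem on strictly $m$-pseudoconvex domains of $\mathbb C^n$ with a Hermitian metric, for almost everywhere positive densities in $L^p$, $p>n/m$. He proposed the extensions to manifolds with boundary and to closed manifolds as further problems. All these works use semi-concavity in time, both to pass to the limit in $e^{\partial_tu}$ and to compare solutions. They therefore impose second order conditions in $t$ on the data, and prove uniqueness only among semi-concave solutions. Here we prove a subsolution theorem which needs none of this.

Let $(\overline X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, with interior $X$ and smooth, possibly empty, boundary. Fix $1\le m\le n$ and a smooth form $\chi$ on $\overline X$ with values in the open G\aa rding cone $\Gamma_m(\omega)$. Neither $\omega$ nor $\chi$ is assumed closed. Let $\SH(X)$ be the set of \emph{bounded} $(\chi,\omega,m)$-subharmonic functions, and put
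\[
H_\chi(u):=(\chi+dd^cu)^m\wedge\omega^{n-m},\qquad H_j(u):=(dd^cu)^j\wedge\omega^{n-j}.
\]
We write $v^*(\zeta)$ for the upper limit of $v$ at a boundary point $\zeta$. For $0<T\le\infty$ we study the flow
\begin{equation}\label{flow}
dt\wedge H_\chi(u_t)=e^{\partial_tu+F(t,z,u)}\,dt\wedge d\mu\qquad\text{in }(0,T)\times X.
\end{equation}

\begin{assumption}[The data]\label{ass}\leavevmode
\begin{enumerate}[(1)]
\item \textbf{The measure.} $\mu$ is a positive Radon measure on $X$, nonzero if $\partial X=\emptyset$.
\item \textbf{The twist term.} $F(t,z,r)$ is Borel, nondecreasing in $r$, and bounded on $(0,S]\times X\times[-R,R]$ for all $S<T$ and $R>0$. For compact $J\subset(0,T)$, it is uniformly Lipschitz in $t$ and uniformly continuous in $r$ on $J\times X\times[-R,R]$.
\item \textbf{The boundary data.} $h$ is continuous on $[0,T)\times\partial X$, and $h_0\in\SH(X)$ satisfies $h_0^*\le h(0,\cdot)$ on $\partial X$.
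\end{enumerate}
\end{assumption}

A \emph{parabolic potential} is a function $u$ on $(0,T)\times X$ which is bounded on $(0,S]\times X$ for each $S<T$, has slices $u_t\in\SH(X)$, and is locally Lipschitz in $t\in(0,T)$, uniformly in $z$. It is a \emph{subsolution} if $\ge$ holds in \eqref{flow}, and a \emph{supersolution} if $\le$ holds. It has \emph{lateral values} $h$ if $u_t(z)\to h(t,\zeta)$ as $z\to\zeta\in\partial X$, for each $t>0$. It \emph{solves the Cauchy--Dirichlet problem} if it satisfies \eqref{flow}, has lateral values $h$, and $u_t\to h_0$ $\mu$-almost everywhere as $t\to0$.

\begin{theorem}[Subsolution Theorem]\label{main}
Under Assumption \ref{ass}, the Cauchy--Dirichlet problem has a solution if and only if there is a subsolution $\underline u$ with lateral values $h$ such that $\limsup_{t\to0}\underline u_t\le h_0$ $\mu$-almost everywhere.

The solution $u$ is unique among all parabolic potentials. As $t\to0$, it converges at every point of $X$ to
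\[
\widehat h_0:=\sup\{v\in\SH(X):\ v\le h_0\ \mu\text{-a.e.},\ v^*\le h(0,\cdot)\text{ on }\partial X\}.
\]
\end{theorem}

Thus $u_t\to h_0$ in $L^1(\omega^n)$ exactly when $\widehat h_0=h_0$. This holds if $\omega^n\ll\mu$. It fails if $h_0$ is smooth and strictly admissible and $\mu$ vanishes on a ball; for $m=n$, the possible failure of this initial condition was observed by Kang \cite{Ka25a}.

Call $X$ \emph{strictly $m$-pseudoconvex} if $\partial X\ne\emptyset$ and there is a smooth defining function $\rho$ with $dd^c\rho\in\Gamma_m(\omega)$ on $\overline X$. The flow with $\chi=0$ then reduces to the case $\chi=dd^c\rho$ by subtracting $\rho$, and the criterion becomes explicit.

\begin{corollary}\label{corpsc}
Let $X$ be strictly $m$-pseudoconvex and take $\chi=0$. Suppose that Assumption \ref{ass} holds and that $h_0$ has boundary values $h(0,\cdot)$. The Cauchy--Dirichlet problem is solvable if and only if
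\begin{enumerate}[(i)]
\item $h$ is locally Lipschitz in $t\in(0,T)$, uniformly on $\partial X$, and
\item $\mu\le H_m(\varphi)$ for some bounded $(\omega,m)$-subharmonic $\varphi$ with zero boundary values.
\end{enumerate}
The solution $u$ is unique, tends to $h$ at every point of $[0,T)\times\partial X$, and satisfies $u_t\to\widehat h_0$.

If $X\Subset\mathbb C^n$ and $\mu=g\,dV$ with $0\le g\in L^p(X)$, $p>n/m$, then (ii) holds. In this case $u$ is continuous on $(0,T)\times\overline X$, and extends continuously to $t=0$ if $\widehat h_0$ is continuous.
\end{corollary}

\begin{corollary}\label{corclosed}
If $\partial X=\emptyset$, then under Assumption \ref{ass} the Cauchy problem is solvable if and only if $\mu\le CH_\chi(\varphi)$ for some $C>0$ and $\varphi\in\SH(X)$. The solution is unique.
\end{corollary}

Corollary \ref{corpsc} removes from the main pluripotential theorem of \cite{Sun26} the absolute continuity and positivity of $\mu$, the bounds on $t|\partial_th|$ and $t^2\partial_t^2h$, the semi-convexity of the twist term, and the restriction to domains. Under the hypotheses of \cite{Sun26}, uniqueness identifies our solution with the semi-concave one found there. For $m=n$ and domains, condition (ii) is that of Kang \cite{Ka25a,Ka25b}, who keeps the two bounds on $h$ and the semi-convexity of $F$. On closed K\"ahler manifolds, with $m=n$, Kang \cite{Ka26} proves existence when $\mu=e^{c\varphi}H_\omega(\varphi)$ with $\varphi$ bounded, or when $\mu\le CH_\omega(\varphi)$ with $\varphi$ H\"older continuous. He allows moving semipositive forms and quasi-increasing $F$, which we do not consider.

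Uniqueness comes from the following result.

\begin{theorem}[Parabolic Comparison Principle]\label{comp}
Let $\mu,F,h$ be as in Assumption \ref{ass}. Let $\Phi$ be a subsolution with $\Phi_t^*\le h(t,\cdot)$ on $\partial X$ for $t>0$, and let $\Psi$ be a supersolution with lateral values $h$. If $\limsup_{t\to0}\Phi_t\le\liminf_{t\to0}\Psi_t$ $\mu$-almost everywhere, then $\Phi\le\Psi$.
\end{theorem}

The comparison principles of \cite{GLZ21,GLZ20} assume that $\Psi$ is semi-concave, and those of \cite{Ka25b,Ka26,Sun26} assume this of both functions. Without it, the differential inequalities hold only for almost every $t$ and say nothing at a maximum point of $\Phi-\Psi$. We borrow the idea of monotone envelopes from the parabolic Alexandrov--Bakelman--Pucci estimate of Krylov \cite{Kr76} and Tso \cite{Ts85}. The Jacobian formula is replaced by Lemma \ref{abp}, in which a weight produces a gradient term that absorbs the torsion.

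For existence we use the implicit Euler scheme, as in nonlinear semigroup theory \cite{CL71}. The discrete time derivatives are only known to converge weakly. We identify the limit by a monotonicity argument in the style of Minty, based on Lemma \ref{chain}. The barrier and the time shift of Section \ref{seccomp} are adapted from \cite{GLZ21}, and Lemma \ref{lip} is a discrete form of the time-scaling estimate of \cite{GLZ21,GLZ20}.

\section{Preliminaries and Definitions}

Throughout, $\|\cdot\|$ is the supremum norm, and $\beta=dd^c|z|^2$ in local coordinates. We abbreviate $(\omega,m)$-subharmonic to $m$-sh.

\subsection{$m$-subharmonic functions}
A function $u$ is $(\chi,\omega,m)$-subharmonic if it is locally integrable, equals its essential upper limit at each point, and satisfies
\[
(\chi+dd^cu)\wedge\gamma_1\wedge\dots\wedge\gamma_{m-1}\wedge\omega^{n-m}\ge0
\]
for all smooth $\gamma_i\in\Gamma_m(\omega)$. The $m$-sh functions correspond to $\chi=0$. We use freely the consequences of linear potential theory \cite[Section 9]{GN18}: stability under maxima, gluing and regularized suprema, and the fact that an almost everywhere inequality between such functions holds everywhere.

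The facts below concern bounded $m$-sh functions on open subsets of $\mathbb C^n$. The first five are due to Ko\l odziej--Nguyen \cite{KN26}.
\begin{enumerate}[(P1)]
\item A function which is $m$-sh near a closed ball is, on that ball, a decreasing limit of smooth $m$-sh functions \cite[Proposition 2.9]{KN26}.
\item For $j\le m$, the inductively defined product $dd^cu_1\wedge\dots\wedge dd^cu_j\wedge\omega^{n-j}$ is a positive Radon measure, symmetric and multilinear in the $u_i$. It vanishes on $m$-polar sets. Its mass on a compact set is bounded in terms of the $\|u_i\|$; this is the Chern--Levine--Nirenberg (CLN) inequality \cite[Sections 3 and 7]{KN26}.
\item The functions are quasi-continuous, and negligible sets are $m$-polar. The measures $g\,u_0\,dd^cu_1\wedge\dots\wedge dd^cu_j\wedge\omega^{n-j}$, with $g$ bounded and quasi-continuous, converge weakly along uniformly bounded monotone sequences of the $u_i$ \cite[Sections 4, 5 and 7]{KN26}.
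\item $H_m(\max(u,v))\ge\one_{\{u\ge v\}}H_m(u)+\one_{\{u<v\}}H_m(v)$ \cite[Section 5]{KN26}.
\item Let $\Omega\Subset\mathbb C^n$ be strictly $m$-pseudoconvex. If $H_m(u)\le H_m(v)$ and $\liminf(u-v)\ge0$ at $\partial\Omega$, then $u\ge v$. If $\nu\le H_m(\varphi)$ for a bounded $m$-sh $\varphi$ with zero boundary values, then $H_m(u)=\nu$ has a bounded solution with any prescribed continuous boundary values. If $\nu=g\,dV$ with $g\in L^p$, $p>n/m$, there is a solution continuous on $\overline\Omega$ \cite[Corollary 6.2 and Section 8]{KN26}.
\item Let $\mu$ be dominated by the Hessian measure of a bounded $m$-sh function. If $H_m(u_i)\ge f_i\mu$ with $f_i\ge0$, then
\[
dd^cu_1\wedge\dots\wedge dd^cu_m\wedge\omega^{n-m}\ge(f_1\cdots f_m)^{1/m}\mu .
\]
This is the mixed Hessian inequality of Sun \cite{Sun25}, which extends that of Dinew--Lu \cite{DL15}. It is needed only for existence.
\end{enumerate}
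The convergence in (P3) also holds for sequences at uniform distance $o(1)$ from a decreasing sequence, since these become decreasing after extracting a subsequence and adding constants which tend to zero.

We write $M_\eta(x,y)$ for the regularized maximum. It is smooth, convex, symmetric, nondecreasing, and commutes with adding constants. It lies between $\max$ and $\max+\eta$, and equals $\max$ when $|x-y|\ge2\eta$.

Torsion terms will be estimated as follows. For $1\le j\le m$, $\gamma\in\overline{\Gamma_m(\omega)}$, smooth real $w$, and any form $\vartheta$ of complementary degree,
\begin{align}
|\vartheta\wedge\gamma^{j-1}|&\le C|\vartheta|\,\gamma^{j-1}\wedge\omega^{n-j+1},\label{pt1}\\
|dw\wedge\vartheta\wedge\gamma^{j-1}|&\le C|\vartheta|\,(dw\wedge d^cw\wedge\gamma^{j-1}\wedge\omega^{n-j})^{\frac12}(\gamma^{j-1}\wedge\omega^{n-j+1})^{\frac12},\label{pt2}
\end{align}
and likewise with $d^cw$ on the left. Indeed, diagonalize $\gamma$ with eigenvalues $\lambda$. By \cite[Lemma 2.2(b)]{KN26},
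\[
\prod_{i\in I}|\lambda_i|\le C\bigl(\sigma_{j-1}(\lambda|\ell)\,\sigma_{j-1}(\lambda)\bigr)^{1/2}\qquad\text{if }|I|=j-1,\ \ell\notin I,
\]
where $\sigma_{j-1}(\lambda|\ell)$ is the elementary symmetric polynomial with $\lambda_\ell$ omitted. Only such products multiply $w_\ell$ in \eqref{pt2}, and $\sigma_{j-1}(\lambda|\ell)\le C\sigma_{j-1}(\lambda)$ gives \eqref{pt1}. By (P1), \eqref{pt1} remains true for $\gamma=dd^cu$ with $u$ bounded and $m$-sh.

\subsection{Hessian measures with a background form}
In this subsection $\chi$ is any smooth real $(1,1)$-form. Locally, write $\chi=\sum c_a\,dd^cq_a$ with smooth coefficients $c_a$ and fixed plurisubharmonic quadratic polynomials $q_a$. If $u\in\SH$, then $u+C|z|^2$ is $m$-sh. So $H_\chi(u)$ is defined by multilinearity, as a finite combination of the measures in (P2) with coefficients polynomial in the $c_a$. In particular the CLN inequality, the vanishing on polar sets, and (P3) hold for $H_\chi$.

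\begin{lemma}\label{basic}
Let $u,v\in\SH$, and let $u_1$ be bounded and $(\chi_1,\omega,m)$-subharmonic.
\begin{enumerate}[(a)]
\item $H_\chi(u)\ge0$ and $H_{\chi+\chi_1}(u+u_1)\ge H_\chi(u)+H_{\chi_1}(u_1)$.
\item $H_\chi(\max(u,v))\ge\one_{\{u\ge v\}}H_\chi(u)+\one_{\{u<v\}}H_\chi(v)$. In particular, if $u\le v$, then $H_\chi(u)\le H_\chi(v)$ on $\{u=v\}$.
\item If $\mu$ is locally as in (P6), $H_\chi(u)\ge f\mu$ and $H_\chi(v)\ge g\mu$, then $H_\chi(\theta u+(1-\theta)v)\ge f^\theta g^{1-\theta}\mu$ for $0<\theta<1$.
\item If $w$ is a difference of bounded $m$-sh functions, then
\[
\bigl(\tfrac12dd^c(w^2)-w\,dd^cw\bigr)\wedge(\chi+dd^cu)^{m-1}\wedge\omega^{n-m}\ge0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $w^2$ is again a difference of bounded $m$-sh functions, because squares of nonnegative $m$-sh functions are $m$-sh. For forms with constant coefficients we may add quadratic potentials and take the forms to be zero. The claims then follow from (P2), from (P4), from (P6), and from (P1) and (P3), respectively.

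In general, on a ball of radius $r$ choose $\chi'$ with constant coefficients such that $\chi\le\chi'\le\chi+Cr\beta$, and similarly for $\chi_1$. The functions remain admissible for the new forms. The measures formed with the old and new forms differ by at most $Cr\sigma$, where $\sigma$ is a Radon measure independent of the ball. So each inequality holds on the ball up to an error $Cr\sigma$. Partition a relatively compact Borel set into pieces of diameter less than $r$, sum, and let $r\to0$. For (c), the hypotheses pass to $\chi'$ because $H_{\chi'}\ge H_\chi$ by (a).
\end{proof}

\begin{lemma}\label{jensen}
Let $\mu$ be as in Lemma \ref{basic}(c). Let $v_s\in\SH$ be a uniformly bounded family, indexed by a probability space and Bochner integrable for the supremum norm. Suppose that $H_\chi(v_s)\ge e^{b(s,\cdot)}\mu$ for almost every $s$, where $b$ is measurable and $b(\cdot,z)$ is integrable for $\mu$-almost every $z$. Then $H_\chi(\int v_s\,ds)\ge\exp(\int b(s,\cdot)\,ds)\,\mu$.
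\end{lemma}
\begin{proof}
Take independent samples $s_1,s_2,\dots$. By the strong law of large numbers and Fubini's theorem, almost surely $N^{-1}\sum_{i\le N}v_{s_i}\to\int v_s\,ds$ uniformly, and $N^{-1}\sum_{i\le N}b(s_i,\cdot)\to\int b\,ds$ $\mu$-almost everywhere. Apply Lemma \ref{basic}(c) to the finite averages and use Fatou's lemma.
\end{proof}

\subsection{Balayage and envelopes}
The next two lemmas are standard in the Monge--Amp\`ere case.

\begin{lemma}\label{bal}
Let $u$ be bounded and $m$-sh near a closed ball $\overline B$, and let $0\le\nu\le H_m(u)$. There is a bounded $m$-sh function $u'\ge u$ on $B$ with $H_m(u')=\nu$ and $(u')^*\le u$ on $\partial B$.
\end{lemma}
\begin{proof}
Take balls $B_j\Subset B$ increasing to $B$, and continuous $\phi_j\searrow u$ on $\partial B$. Let $\rho$ be the quadratic defining function of $B$. For large $A$, the function $\max(u-\|u\|-1,A\rho)$ has zero boundary values and its Hessian measure dominates $\one_{B_j}\nu$. By (P5) there is $u_j$ with $H_m(u_j)=\one_{B_j}\nu$ and boundary values $\phi_j$, and $u\le u_{j+1}\le u_j$. Take $u'=\lim u_j$.
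\end{proof}

\begin{lemma}\label{env}
On a ball, let $f=\min(v,\psi_1-\psi_2)$, where $v$ is bounded and $m$-sh and $\psi_1,\psi_2\in\SH$. Then $f$ has a largest $m$-sh minorant $P(f)$, and $H_m(P(f))$ is carried by $\{P(f)=f\}$.
\end{lemma}
\begin{proof}
The regularized supremum $P$ of the minorants satisfies $P\le v$ and $P+\psi_2\le\psi_1$ almost everywhere, hence everywhere.

Replace $v$ and $\psi_1$ by continuous functions decreasing to them. This gives lower semicontinuous $f_j\searrow f$, and $P_j:=P(f_j)\searrow P(f)$. Near a point of the open set $\{P_j<f_j\}$ we have $P_j<c<f_j$ for a constant $c$. Lemma \ref{bal} with $\nu=0$, gluing and maximality show that $H_m(P_j)=0$ there. Hence $(f-P_i)_+H_m(P_j)=0$ for $j\ge i$. Let $j\to\infty$ using (P3), and then let $i\to\infty$.
\end{proof}

\subsection{Parabolic potentials}\label{parpot}
We write $\dot u=\partial_tu$; it exists $dt\otimes\mu$-almost everywhere. By testing against countably many functions of $z$, one sees that $u$ is a subsolution if and only if
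\[
H_\chi(u_t)\ge e^{\dot u_t+F(t,\cdot,u_t)}\mu\quad\text{for almost every }t,
\]
and likewise for supersolutions. We use the same terms on subintervals $(a,b]$. We record three facts.

First, a suitable slice of a subsolution satisfies $H_\chi(\varphi)\ge c\mu$ with $c>0$. After absorbing $c$ into $F$, we may assume from Section \ref{seccomp} on that
\begin{equation}\label{phi}
\mu\le H_\chi(\varphi)\quad\text{for a fixed }\varphi\in\SH(X).
\end{equation}
In particular $\mu$ vanishes on $m$-polar sets.

Second, if $v$ is a subsolution on $(0,S]$, the CLN inequality gives $\int_0^S\int_Ke^{\dot v}\,d\mu\,dt<\infty$ for compact $K\subset X$. Since $v$ is bounded, $\dot v(\cdot,z)$ is integrable on $(0,S)$ for $\mu$-almost every $z$. So $v_{0+}:=\lim_{t\to0}v_t$ exists $\mu$-almost everywhere.

Third, if $\partial X\ne\emptyset$, let $b_t$ solve the linear equation $(\chi+dd^cb_t)\wedge\omega^{n-1}=0$ with boundary values $h(t,\cdot)$. Then $b$ is continuous on $[0,T)\times\overline X$, and every $v\in\SH(X)$ with $v^*\le h(t,\cdot)$ satisfies $v\le b_t$.

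\section{Two integral estimates}

\subsection{A discrete Alexandrov--Bakelman--Pucci inequality}
Let $B$ be the unit ball, with $\omega$ defined near $\overline B$. Fix a smooth $0\le\theta_0\le1$, supported in $\{|z|<3/4\}$ and equal to $1$ on $\{|z|\le1/2\}$.

\begin{lemma}\label{abp}
There are $s\in(0,1/4)$ and $C>0$ such that $\underline v:=|z|^2-s\theta_0$ is plurisubharmonic and the following holds. For every $N$ and all $m$-sh functions $|z|^2=v_0\ge v_1\ge\dots\ge v_N\ge\underline v$ on $B$,
\[
\int_B(v_0-v_N)^2\,\omega^n\le C\sum_{k=1}^N\int_B(v_{k-1}-v_k)\,H_m(v_k).
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: A weighted identity.} Assume first that the $v_k$ are smooth. Interpolate linearly to get $v_t$ for $0\le t\le N$. Put $w=v_0-v_t$, $\gamma=dd^cv_t=\beta-dd^cw$ and $\Theta=\omega^{n-m}$. Then $w$ has compact support, $0\le w\le s$ and $\dot w\ge0$. Define the nonnegative numbers
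\begin{align*}
A_j&=\int_0^N\!dt\int\dot w\,w\,\gamma^j\wedge\beta^{m-j}\wedge\Theta&&(0\le j\le m),\\
G_j&=\int_0^N\!dt\int\dot w\,dw\wedge d^cw\wedge\gamma^j\wedge\beta^{m-1-j}\wedge\Theta&&(0\le j<m).
\end{align*}
For $1\le j\le m$, differentiation in $t$ and Stokes' theorem give
\begin{align*}
0\le\frac12\int w^2\gamma^j\wedge\beta^{m-j}\wedge\Theta\,\Big|_{t=N}
&=A_j-\frac j2\int_0^N\!dt\int\dot w\,dd^c(w^2\Theta)\wedge\gamma^{j-1}\wedge\beta^{m-j}\\
&=(j+1)A_j-jA_{j-1}-jG_{j-1}+R_j.
\end{align*}
We used $\frac12dd^c(w^2)=w(\beta-\gamma)+dw\wedge d^cw$, and $R_j$ collects the terms containing
\[
w\,(dw\wedge d^c\Theta-d^cw\wedge d\Theta)+\tfrac12w^2dd^c\Theta.
\]
For nonnegative $x,y$ we have $w\sqrt{xy}\le\sqrt s\,(x+wy)$. Since $\omega\le C\beta$, inequalities \eqref{pt1} and \eqref{pt2} yield
\[
|R_j|\le C\sqrt s\,(A_{j-1}+G_{j-1}),
\]
with $C$ independent of $s$ and $N$. For small $s$ we conclude that
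\begin{equation}\label{Aj}
A_{j-1}\le4A_j\qquad(1\le j\le m).
\end{equation}

\step{Step 2: Estimate of $A_m$.} For $k-1<t<k$ we have $\dot w=y_k:=v_{k-1}-v_k$. By Stokes' theorem and \eqref{pt1},
\[
\frac d{dt}\int y_kH_m(v_t)=-m\int y_k\,dd^cy_k\wedge\gamma^{m-1}\wedge\Theta\ge-\frac m2\int y_k^2\,\gamma^{m-1}\wedge dd^c\Theta\ge-Cp_k(t),
\]
where $p_k(t)=\int y_k^2\,\gamma^{m-1}\wedge\beta\wedge\Theta$. As $w\le s$, it follows that
\[
A_m\le s\sum_k\int y_kH_m(v_k)+Cs\sum_k\int_{k-1}^kp_k\,dt.
\]
In the variable $x=t-k+1$, the function $p_k$ is a nonnegative combination of the polynomials $x^i(1-x)^{m-1-i}$. Hence $\int p_k\,dt\le(m+1)\int xp_k\,dt$. Since $w\ge xy_k$, the last sum is at most $(m+1)A_{m-1}\le4(m+1)A_m$. For small $s$ it is absorbed, and
\[
A_m\le2s\sum_k\int y_kH_m(v_k).
\]
Finally $A_0=\frac12\int(v_0-v_N)^2\beta^m\wedge\Theta$, so \eqref{Aj} proves the lemma in the smooth case.

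\step{Step 3: Approximation.} On $\{|z|\le7/8\}$, take smooth $m$-sh functions $u_k^i\searrow v_k$ for $1\le k\le N$. With $\eta=1/i$, set $\hat u_N^i=u_N^i$ and $\hat u_k^i=M_\eta(u_k^i,\hat u_{k+1}^i)$. By Dini's theorem there are $\eps_i\to0$ with $\hat u_1^i-\eps_i\le|z|^2-2\eta$. The functions
\[
v_k^i=M_\eta(\underline v,\hat u_k^i-\eps_i)
\]
are smooth, $m$-sh, ordered, and lie between $\underline v$ and $|z|^2$. They are at uniform distance $o(1)$ from $\max(\underline v,u_k^i,\dots,u_N^i)$, which decreases to $v_k$. Apply the smooth case and (P3).
\end{proof}

\subsection{An approximate chain rule}

\begin{lemma}\label{chain}
Let $\phi\ge0$ be smooth with compact support in a coordinate ball of $X$, and let $R>0$. There is $C$ with the following property. If $u_0,\dots,u_N\in\SH(X)$ satisfy $\|u_k\|\le R$ and $\|u_k-u_{k-1}\|\le\ell/N$ with $\ell\le1$, then
\[
\sum_{k=1}^N\int\phi\,(u_k-u_{k-1})H_\chi(u_k)\le\int\phi\,(u_N-u_0)H_\chi(u_0)+C\ell^{3/2}.
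\]
\end{lemma}
\begin{proof}
\textbf{Step 1: The linearized operator.} Let $u\in\SH(X)$, and let $w,y$ be differences of functions in $\SH(X)$. Assume that all these functions are bounded by $R$ and that $\|w\|\le1$. With $\tilde u=u+C|z|^2$ $m$-sh, write
\[
\Lambda_u(y):=m\phi\,dd^cy\wedge(\chi+dd^cu)^{m-1}\wedge\omega^{n-m}=\sum_{j=1}^mdd^cy\wedge(dd^c\tilde u)^{j-1}\wedge\Theta_j,
\]
where the $\Theta_j$ are fixed smooth forms with compact support. We claim that
\begin{equation}\label{two}
\int w\,\Lambda_u(w)\le C\|w\|^2,\qquad\Bigl|\int w\,\Lambda_u(y)-\int y\,\Lambda_u(w)\Bigr|\le C\|y\|\,\|w\|^{1/2}.
\end{equation}
By Lemma \ref{basic}(d), the first integral is at most
\[
\frac12\int\Lambda_u(w^2)=\frac12\sum_j\int w^2(dd^c\tilde u)^{j-1}\wedge dd^c\Theta_j .
\]
Now \eqref{pt1} and the CLN inequality give the first bound.

The second bound involves only $m$-sh functions, and by (P1) and (P3) we may assume them smooth. Here the norm $c$ of a difference $v_1-v_2$ is preserved if we replace smooth approximants $v_1^i,v_2^i$ by $M_{1/i}(v_1^i,v_2^i-c)$ and $M_{1/i}(v_2^i,v_1^i-c)$. By Stokes' theorem, the quantity to be estimated equals
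\[
\sum_j\int y\,(dw\wedge d^c\Theta_j-d^cw\wedge d\Theta_j+w\,dd^c\Theta_j)\wedge(dd^c\tilde u)^{j-1}.
\]
Let $\phi_1$ be a cutoff equal to $1$ on the support of $\phi$. Writing $dw\wedge d^cw=\frac12dd^c(w^2)-w\,dd^cw$, integrating the first term by parts, and using the CLN inequality, we get
\[
\int\phi_1\,dw\wedge d^cw\wedge(dd^c\tilde u)^{j-1}\wedge\omega^{n-j}\le C\|w\|.
\]
The second bound now follows from \eqref{pt1}, \eqref{pt2} and the Cauchy--Schwarz inequality.

\step{Step 2: Integration along the chain.} Interpolate linearly to get $u_t$ for $0\le t\le N$, and put $w=u_t-u_0$. Set
\[
\mathcal E(t)=\int_0^1d\theta\int\phi\,w\,H_\chi(u_0+\theta w).
\]
All expressions here are polynomial in $\theta$ and piecewise polynomial in $t$. Writing
\[
\int\phi\,\dot wH_\chi(u_t)=\int_0^1\partial_\theta\Bigl(\theta\int\phi\,\dot wH_\chi(u_0+\theta w)\Bigr)d\theta,
\]
we find from the second bound in \eqref{two} that
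\[
\mathcal E'(t)-\int\phi\,\dot wH_\chi(u_t)=\int_0^1\theta\,d\theta\int\bigl(w\,\Lambda_{u_0+\theta w}(\dot w)-\dot w\,\Lambda_{u_0+\theta w}(w)\bigr)=O(\ell^{3/2}/N).
\]
The first bound in \eqref{two}, integrated along segments, gives
\begin{gather*}
\int\phi\,(u_k-u_{k-1})H_\chi(u_k)\le\int_{k-1}^kdt\int\phi\,\dot wH_\chi(u_t)+C\ell^2/N^2,\\
\mathcal E(N)\le\int\phi\,(u_N-u_0)H_\chi(u_0)+C\ell^2.
\end{gather*}
Sum over $k$ and use $\mathcal E(0)=0$.
\end{proof}

\section{The parabolic comparison principle}\label{seccomp}

We begin with the case of a supersolution that is Lipschitz up to the initial time. The argument applies equally to any time interval $(a,b]$.

\begin{proposition}\label{lipcomp}
Let $\Phi$ be a subsolution and $\Psi$ a supersolution on $(0,S]$, with $\dot\Psi$ bounded. Suppose that
\[
\limsup_{z\to\partial X}\ \sup_{t}\,(\Phi-\Psi)\le0,\qquad\limsup_{t\to0}(\Phi_t-\Psi_t)\le0\quad\mu\text{-a.e.}
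\]
Then $\Phi\le\Psi$.
\end{proposition}
\begin{proof}
\textbf{Step 1: Localization.} Suppose that $\sup(\Phi-\Psi)>0$. Choose $\eta>0$ small, and then $\lambda<1$ close to $1$, so that $\Phi':=\lambda\Phi-\eta t$ and $M:=\sup(\Phi'-\Psi)$ satisfy
\begin{equation}\label{choice}
M>2(1-\lambda)\|\Phi\|,\qquad(1-\lambda)\|\dot\Psi\|-m\log\lambda<\eta.
\end{equation}
By the boundary hypothesis, the space components of a maximizing sequence accumulate at an interior point. Take a coordinate unit ball $B\Subset X$ centered there, and let $s,\underline v$ be as in Lemma \ref{abp}. Choose $\delta>0$ with $\delta s<M/2$ and $(1-\lambda)\chi-2\delta\beta\in\Gamma_m(\omega)$ on $\overline B$. Set
\[
\rho=\delta|z|^2,\qquad D_t=\Psi_t-(\Phi'_t-2\rho)+M-\delta s.
\]
Note that $\Phi'_t-2\rho\in\SH(B)$. We have the following three properties.
\begin{enumerate}[(i)]
\item $D_t\ge\delta(2|z|^2-s)\ge\delta\underline v$.
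\item $\rho-D_t\le\Phi'_t-\Psi_t-M/2\le\Phi_t-\Psi_t$.
\item For some $t^*\in(0,S]$ the set $\{\rho>D_{t^*}\}$ is nonempty. It then has positive volume.
\end{enumerate}

\step{Step 2: Discrete envelopes.} Fix $a\in(0,t^*)$ and $N\ge1$. For $\xi\in(0,1)$, put $\tau=(t^*-a)/N$ and $t_k=a+(k-1+\xi)\tau$, $1\le k\le N$. For almost every $\xi$, the slice inequalities for $\Phi$ and $\Psi$ hold at all the $t_k$. Define on $B$
\[
v_0=\rho,\qquad v_k=P(\min(v_{k-1},D_{t_k})).
\]
By (i), Lemma \ref{abp} applies to the functions $v_k/\delta$. By Lemma \ref{env}, the measure $(v_{k-1}-v_k)H_m(v_k)$ is carried by the contact set $\mathcal C_k=\{v_k=D_{t_k}\}$.

The function $v_k+\Phi'_{t_k}-2\rho$ is at most $\Psi_{t_k}+M-\delta s$, with equality on $\mathcal C_k$. Lemma \ref{basic}(a) and (b) therefore give
\[
H_m(v_k)+\lambda^mH_\chi(\Phi_{t_k})\le H_\chi(\Psi_{t_k})\quad\text{on }\mathcal C_k.
\]
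On $\mathcal C_k$ we have $D_{t_k}\le\rho$. Hence $\Phi\ge\Psi$ there by (ii), and so $F(t_k,z,\Phi)\ge F(t_k,z,\Psi)$. Since $\dot\Psi$ is bounded, we obtain
\[
\one_{\mathcal C_k}H_m(v_k)\le C\,\one_E(t_k,\cdot)\,\mu,\qquad E:=\{\dot\Phi+m\log\lambda<\dot\Psi\},
\]
with $C$ independent of $a$, $N$ and $\xi$. By \eqref{choice},
\begin{equation}\label{Dpos}
\dot D=\dot\Psi-\lambda\dot\Phi+\eta>0\quad\text{on }E.
\end{equation}
On $\mathcal C_k$ we have $v_{k-1}-v_k\le D_{t_k-\tau}-D_{t_k}$ if $k\ge2$. On $\mathcal C_1$ we have $v_0-v_1\le\Phi_{t_1}-\Psi_{t_1}$ by (ii). Thus Lemma \ref{abp} yields
\[
\int_B(\rho-D_{t_N})_+^2\omega^n\le C\int_B(\Phi_{t_1}-\Psi_{t_1})_+d\mu+C\sum_{k=2}^N\int_B(D_{t_k-\tau}-D_{t_k})_+\one_E(t_k,\cdot)\,d\mu.
\]

\step{Step 3: Averaging over the grids.} Integrate this inequality over $\xi\in(0,1)$. The last sum becomes
\[
\int_{a+\tau}^{t^*}\int_B\Bigl(\frac{D_{t-\tau}-D_t}\tau\Bigr)_+\one_E\,d\mu\,dt.
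\]
Since $D$ is Lipschitz in $t\in[a,t^*]$, this tends to $0$ as $N\to\infty$, by \eqref{Dpos} and dominated convergence. Hence
\[
\int_B(\rho-D_{t^*})_+^2\,\omega^n\le C\int_B(\Phi_a-\Psi_a)_+\,d\mu.
\]
The right side tends to $0$ as $a\to0$. This contradicts (iii).
\end{proof}

To handle the initial time we use a barrier. Fix $S<T$ and $R\ge\|\varphi\|$ with $|h|\le R$ on $[0,S]\times\partial X$. Let $\delta_h$ be the modulus of continuity in time of $h$ on this set, with $\delta_h=0$ if $\partial X=\emptyset$. Suppose that $v\in\SH(X)$, $\|v\|\le R$ and $v^*\le h(a,\cdot)$ on $\partial X$. For $0<t\le t_1\le\min(1,S-a)$ set
\begin{equation}\label{barrier}
\Phi^v_{a+t}=(1-t)v+t\varphi+m(t\log t-t)-C_1t-\delta_h(t_1).
\end{equation}
Then $H_\chi(\Phi^v_{a+t})\ge t^m\mu$ and $\dot\Phi^v_{a+t}=\varphi-v+m\log t-C_1$. So for $C_1=C_1(R,S)$ large, $\Phi^v$ is a subsolution on $(a,a+t_1]$. It lies below $h$ on the lateral boundary, and its limit at time $a$ is at most $v$. Moreover
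\[
\Phi^v_{a+t_1}\ge v-c(t_1),\qquad c(t):=\delta_h(t)+C_2\,t\,(1+|\log t|).
\]
The function $c$ is nondecreasing on $(0,1]$ and tends to $0$ at $0$.

\begin{lemma}\label{mono}
Let $\Psi$ be a supersolution with lateral values $h$. Then $\Psi_{a+t}\ge\Psi_a-c(t)$ for $a>0$ and $0<t\le\min(1,S-a)$. Consequently $\Psi_0:=\lim_{t\to0}\Psi_t$ exists everywhere, belongs to $\SH(X)$, and satisfies $\Psi_t\ge\Psi_0-c(t)$ for small $t$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{lipcomp} on $(a,a+t]$ to $\Psi$ and the barrier \eqref{barrier} with $v=\Psi_a$. Both are uniformly continuous in time for the supremum norm, so the lateral inequality holds uniformly in time. This proves the first claim.

It gives $\Psi_t\ge\limsup_{a\to0}\Psi_a-c(t)$, so the limit exists. If $t_j\searrow0$ and $\sum c(t_j)<\infty$, then $\Psi_{t_j}+\sum_{i\ge j}c(t_i)$ decreases to $\Psi_0$. Thus $\Psi_0\in\SH(X)$.
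\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Fix $S'<S<T$. For small $a>0$ and $0<t\le S'$ put
\begin{gather*}
e_a(t)=\sup_{z\in X,\ |r|\le R}|F(t+a,z,r)-F(t,z,r)|,\\
\widetilde\Psi_t=\Psi_{t+a}+c(a)+\int_0^te_a(t')\,dt',
\end{gather*}
where $R$ bounds $|\Psi|$ on $(0,S]$. Since $F$ is nondecreasing in $r$, $\widetilde\Psi$ is a supersolution on $(0,S']$. Its time derivative is bounded. By Lemma \ref{mono}, its initial value is at least $\Psi_0$. Its lateral values are at least $h$, and are attained uniformly in $t$. Also $\Phi_t\le b_t$ by Section \ref{parpot}.

Proposition \ref{lipcomp} gives $\Phi\le\widetilde\Psi$. The functions $e_a$ are uniformly bounded and tend to $0$ pointwise. Letting $a\to0$ we get $\Phi\le\Psi$ on $(0,S']$.
\end{proof}

\section{The implicit scheme}

In this section we assume \eqref{phi}, and that $h$ is locally Lipschitz in $t\in(0,T)$, uniformly on $\partial X$.

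\subsection{The elliptic step}
Let $G(z,r)=r/\tau+G_0(z,r)$ with $\tau>0$. Here $G_0$ is Borel and nondecreasing in $r$, and on each $X\times[-R,R]$ it is bounded and uniformly continuous in $r$. For $\phi\in C^0(\partial X)$ set
\[
\mathcal S=\{v\in\SH(X):\ H_\chi(v)\ge e^{G(z,v)}\mu,\ v^*\le\phi\text{ on }\partial X\}.
\]

\begin{proposition}\label{ell}
The set $\mathcal S$ has a largest element $u$, and $H_\chi(u)=e^{G(z,u)}\mu$. Moreover, let $w\in\SH(X)$ satisfy $w^*\le\phi$ on $\partial X$. If for some $\eps>0$
\begin{equation}\label{test}
H_\chi(w)\ge(1+\eps)H_\chi(u)\quad\text{on }\{w>u\},
\end{equation}
then $w\le u$.
\end{proposition}
We do not claim that $u$ attains the boundary values $\phi$.
\begin{proof}
\textbf{Step 1: The largest element.} The set $\mathcal S$ contains $\varphi-C_0$ for large $C_0$, and is stable under maxima. If $\partial X\ne\emptyset$, it is bounded above by the solution of the linear problem of Section \ref{parpot} with boundary values $\phi$.

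If $\partial X=\emptyset$, there are $A,c>0$ such that $\mu(\{v\ge\sup v-A\})\ge c$ for all $v\in\SH(X)$. Otherwise choose $v_j$ with $\sup v_j=0$ and $\mu(\{v_j\ge-4^j\})\le2^{-j}$. Since $\Delta_\omega v_j\ge-C$, the $v_j$ are bounded in $L^1(\omega^n)$. Then $\sum_{j\ge1}2^{-j}v_j$ is $(\chi,\omega,m)$-subharmonic and equals $-\infty$ $\mu$-almost everywhere. This is impossible, as $\mu\ne0$ vanishes on polar sets. Now let $v\in\mathcal S$, with $v\ge\varphi-C_0$ and $M=\sup v\ge A$. The CLN inequality and homogeneity give
\[
c\,e^{(M-A)/\tau-C}\le\int_XH_\chi(v)\le C(1+M)^m,
\]
which bounds $M$.

In both cases Choquet's lemma gives an increasing sequence in $\mathcal S$ which converges to $u=(\sup\mathcal S)^*$ outside a polar set. By (P3), $u\in\mathcal S$. Put $\nu=e^{G(z,u)}\mu\le H_\chi(u)$.

\step{Step 2: A maximality property.} Let either $w\in\SH(X)$ with $w^*\le\phi$ on $\partial X$, or $w\in\SH(B)$ with $w^*\le u$ on $\partial B$, where $B\Subset X$ is a ball. We claim that if $H_\chi(w)\ge(1+\eps)\nu$ on $\{w>u\}$, then $w\le u$. This contains the last assertion of the proposition.

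Suppose that $M=\sup(w-u)>0$. Choose $0<\delta\le M$ with $G(z,u+\delta)\le G(z,u)+\log(1+\eps)$. Let $w'=\max(u,w-M+\delta)$, extended by $u$ outside $B$ in the second case. Then $w'\le u+\delta$, and Lemma \ref{basic}(b) shows that $w'\in\mathcal S$. But $\sup(w'-u)=\delta>0$, a contradiction.

\step{Step 3: The equation.} We work in a fixed relatively compact coordinate patch. On a small ball $B=B(a,2r)$ choose a quadratic polynomial $q$ with $\chi\le dd^cq\le\chi+Ar\beta$ near $\overline B$, where $A$ is independent of $a$ and $r$. The function $V=u+q$ is $m$-sh and $H_m(V)\ge H_\chi(u)\ge\nu$. Lemma \ref{bal} gives $V'\ge V$ with $H_m(V')=\nu$ on $B$. For $\eps>0$, set
\[
w=V'-q+Ar(|z-a|^2-4r^2)+\eps(V-\sup\nolimits_{\overline B}V).
\]
Then $w\in\SH(B)$, $w^*\le u$ on $\partial B$, and $H_\chi(w)\ge(1+\eps^m)\nu$ by Lemma \ref{basic}(a). Using Step 2 and letting $\eps\to0$, we obtain
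\[
0\le V'-V\le4Ar^3.
\]
Put $V_x=(1-x)V+xV'$ for $0\le x\le1$, and $B_j=B(a,(2-j/m)r)$. For $1\le j\le m$, let $\theta_j$ be a cutoff supported in $B_{j-1}$ and equal to $1$ on $B_j$, with $\|\theta_j\|_{C^2}\le Cr^{-2}$. Integration by parts and \eqref{pt1} give
\begin{align}
\Bigl|\int\theta_j\bigl(H_j(V_x)-H_j(V)\bigr)\Bigr|
&=j\Bigl|\int_0^xdy\int(V'-V)\,dd^c(\theta_j\omega^{n-j})\wedge(dd^cV_y)^{j-1}\Bigr|\notag\\
&\le Cr\sup_y\int_{B_{j-1}}H_{j-1}(V_y).\label{mass}
\end{align}
Let $\sigma=\sum_{j=0}^mH_j(u+C|z|^2)$, with $C$ so large that $C\beta\ge dd^cq$ for all the balls considered. Induction on $j$ in \eqref{mass} shows that $\sup_x\int_{B_j}H_j(V_x)\le C\sigma(B)$. Taking $j=m$ and $x=1$ in \eqref{mass}, we get
\[
(H_\chi(u)-\nu)(B(a,r))\le\int\theta_m\bigl(H_m(V)-H_m(V')\bigr)\le Cr\,\sigma(B(a,2r)).
\]
Cover a compact set by balls $B(a,r)$ whose doubles have bounded overlap, and let $r\to0$. The positive measure $H_\chi(u)-\nu$ must vanish.
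\end{proof}

\subsection{Time a priori estimates}
Fix $\tau>0$ and put $t_k=k\tau$. Set $u_0=h_0$. For $t_k<T$, let $u_k$ be the function given by Proposition \ref{ell} for the problem
\begin{equation}\label{scheme}
H_\chi(u_k)=\exp\Bigl(\frac{u_k-u_{k-1}}\tau+F(t_k,z,u_k)\Bigr)\mu,\qquad u_k^*\le h(t_k,\cdot)\text{ on }\partial X.
\end{equation}
Call $(v_k)$ a \emph{discrete subsolution} if $v_k\in\SH(X)$, $v_0\le h_0$, and \eqref{scheme} holds for $(v_k)$ with $\ge$ in place of equality. By induction and maximality, every discrete subsolution satisfies $v_k\le u_k$.

\begin{lemma}\label{lip}
For each $S<T$, the functions $u_k$ with $t_k\le S$ are bounded independently of $\tau$. For each compact $J\subset(0,T)$ there is $L_J$ such that $\|u_{k+1}-u_k\|\le L_J\tau$ whenever $t_k\in J$ and $\tau$ is small.
\end{lemma}
\begin{proof}
\textbf{Step 1: Uniform bounds.} For large $C$, the functions $\varphi-C(1+t_k)$ form a discrete subsolution. This gives the lower bound.

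Let $\psi$ be the solution of $H_\chi(\psi)=e^\psi\mu$ given by Proposition \ref{ell} with $\phi=0$. Choose $A_1$ with $\psi+A_1\ge\max(h_0,0)$ and $A_1\ge h$ on $[0,S]\times\partial X$. Suppose that $u_{k-1}\le\psi+A_1+A_2t_{k-1}$, and put $w=u_k-A_1-A_2t_k$. On $\{w>\psi\}$ we have $u_k>0$ and $u_k-u_{k-1}>A_2\tau$. Hence $H_\chi(w)\ge2H_\chi(\psi)$ there, if $A_2$ is large independently of $k$ and $\tau$. By \eqref{test}, $w\le\psi$. The upper bound follows by induction.

\step{Step 2: Upper bound for the increments.} Choose $a>0$ and $S<T$ with $J\subset[3a,S-a]$. Relabel the grid so that the index $0$ corresponds to a time in $[a,2a]$, and consider only times up to $S$. Put $d_k=u_k-u_{k-1}$ and $F_k=F(t_k,\cdot,u_k)$. Let $R$ bound $|u_k|$, $|\varphi|$, $|h|$ and $|F_k|$. Let $L$ be a Lipschitz constant in time for $h$ and $F$ on $[a,S]$, for $|r|\le R$. Set
\[
q_k=A(1+k\tau),\qquad A=2R+2LS+2m+1.
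\]
We show by induction that $P_k:=kd_{k+1}-u_k\le q_k$. This is clear for $k=0$. For $k\ge1$ let
\[
w=\frac{ku_{k+1}-q_k}{k+1}\in\SH(X).
\]
Then $w^*\le h(t_k,\cdot)$ and $\{w>u_k\}=\{P_k>q_k\}$. On this set $d_{k+1}>0$, so $F_{k+1}\ge F_k-L\tau$. There we also have
\[
k(d_{k+1}-d_k)=P_k-P_{k-1}>A\tau.
\]
Since $H_\chi(w)\ge(\frac k{k+1})^mH_\chi(u_{k+1})$, it follows that
\[
H_\chi(w)\ge e^{(A-m-LS)/k}H_\chi(u_k)\quad\text{on }\{w>u_k\}.
\]
By \eqref{test}, $w\le u_k$, that is, $P_k\le q_k$.

\step{Step 3: Lower bound for the increments.} We show by induction that $Q_k:=kd_{k+1}+u_{k+1}-\varphi\ge-q_k$. Again this is clear for $k=0$. For $k\ge1$ let
\[
w=\frac{ku_k+\varphi-q_k}{k+1}=\frac{k-1}{k+1}\,u_k+\frac2{k+1}\cdot\frac{u_k+\varphi}2-\frac{q_k}{k+1}.
\]
Then $w^*\le h(t_{k+1},\cdot)$ and $\{w>u_{k+1}\}=\{Q_k<-q_k\}$. On this set $d_{k+1}<0$, so $F_{k+1}\le F_k+L\tau$. There we also have
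\[
(k+1)d_{k+1}-(k-1)d_k=Q_k-Q_{k-1}<-A\tau.
\]
As $H_\chi(\frac{u_k+\varphi}2)\ge2^{-m}\mu$, Lemma \ref{basic}(c) gives
\[
H_\chi(w)\ge\exp\Bigl(\frac{(k-1)(d_k/\tau+F_k)-2m}{k+1}\Bigr)\mu .
\]
Hence
\[
H_\chi(w)\ge e^{(A-2R-LS-2m)/(k+1)}H_\chi(u_{k+1})\quad\text{on }\{w>u_{k+1}\},
\]
and \eqref{test} gives $Q_k\ge-q_k$.

Steps 2 and 3 show that $k|d_{k+1}|\le C$. For times in $J$ we have $k\tau\ge a$, which proves the lemma.
\end{proof}

\subsection{Convergence}
Define $u^\tau_t=u_k$ for $t_{k-1}<t\le t_k$. For $S<T$, let $\mathcal V_S$ be the set of subsolutions $v$ on $(0,S]$ such that $v_t^*\le h(t,\cdot)$ on $\partial X$ and $v_{0+}\le h_0$ $\mu$-almost everywhere.

\begin{lemma}\label{conv}
As $\tau\to0$, $u^\tau$ converges to a parabolic potential $U$, uniformly on $J\times X$ for each compact $J\subset(0,T)$. It satisfies $U_t^*\le h(t,\cdot)$ on $\partial X$, and $v\le U$ on $(0,S]$ for every $v\in\mathcal V_S$.
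\end{lemma}
\begin{proof}
Let $v$ be either $u^{\tau'}$ or an element of $\mathcal V_S$; in the second case put $\tau'=0$. Set $v_t=h_0$ for $t\le0$. Write $D_\tau v_t=(v_t-v_{t-\tau})/\tau$ and $D_0=\partial_t$. We turn $v$ into a discrete subsolution for the step $\tau$.

Let $\eta_\sigma\ge0$ be a standard mollifier supported in $(0,\sigma)$, with $\sigma<1$. Assume that $\tau,\tau'\le\sigma^3$, and set
\[
W_t=(1-\sigma)\int\eta_\sigma(s)\,v_{t-s}\,ds+\sigma\varphi.
\]
Then $W_t\in\SH(X)$ and $|\partial_t^2W|\le C\sigma^{-2}$, so $|D_\tau W-D_{\tau'}W|\le C\sigma$. For $t>0$ we have
\[
D_{\tau'}W_t\le(1-\sigma)\int_0^t\eta_\sigma(s)\,D_{\tau'}v_{t-s}\,ds\qquad\mu\text{-a.e.}
\]
This is an equality if $\tau'>0$. If $\tau'=0$, the difference between the two sides is the term $(1-\sigma)\eta_\sigma(t)(v_{0+}-h_0)\le0$.

View $W_t$ as an average of the $v_{t-s}$ with $s<t$ and of one further function. That function is $\varphi$ if $t\ge\sigma$. If $t<\sigma$, it is a convex combination of $h_0$ and $\varphi$ whose Hessian measure is at least $\sigma^m\mu$. Lemma \ref{jensen} applies, the required integrability having been checked in Section \ref{parpot}. It gives
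\begin{gather*}
H_\chi(W_t)\ge\exp\bigl(D_\tau W_t+F(t,z,W_t)-e(t)\bigr)\mu,\\
e(t)=C\sigma+m|\log\sigma|\,\one_{\{t<\sigma\}}+e_1(t).
\end{gather*}
Here $e_1(t)\ge0$ bounds the difference between $F(t,z,W_t)$ and the average of the twist terms of the $v_{t-s}$. It is bounded independently of $\sigma$. It tends to $0$ locally uniformly on $(0,S]$ as $\sigma\to0$, by Assumption \ref{ass} and the Lipschitz bound for $v$ (Lemma \ref{lip} when $\tau'>0$). Therefore $\tau\sum_{t_k\le S}e(t_k)\to0$.

Moreover $W_0\le h_0+\kappa$ and $W_t^*\le h(t,\cdot)+\kappa$, with a constant $\kappa\ge0$ that tends to $0$ with $\sigma$. Since $F$ is nondecreasing in $r$, the functions
\[
W_{t_k}-\kappa-\tau\sum_{j=1}^ke(t_j)
\]
form a discrete subsolution. Hence they lie below $u_k$.

On compact subintervals of $(0,S)$ we have $|W-v|\le C\sigma$. We conclude that $v\le u^\tau+o(1)$ there as $\sigma\to0$, uniformly in $\tau,\tau'\le\sigma^3$. With $v=u^{\tau'}$, this shows that $(u^\tau)$ is a Cauchy family. Its limit $U$ is a parabolic potential by Lemma \ref{lip}, and inherits the boundary inequality. With $v\in\mathcal V_S$ we get $v\le U$ on $(0,S)$, and at $t=S$ by continuity.
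\end{proof}

\section{Existence of Global Pluripotential Solutions}

\begin{proposition}\label{exist}
Suppose that Assumption \ref{ass} and \eqref{phi} hold, and that $h$ is locally Lipschitz in $t\in(0,T)$, uniformly on $\partial X$. Then the function $U$ of Lemma \ref{conv} satisfies \eqref{flow}, and $U_{0+}=h_0$ $\mu$-almost everywhere.
\end{proposition}
\begin{proof}
\textbf{Step 1: The subsolution inequality.} Write $H_\chi(u^\tau_t)=f^\tau_t\mu$, so that $\log f^\tau=D_\tau u^\tau+F^\tau$, where $F^\tau$ is the twist term in \eqref{scheme}. Fix a compact interval $J\subset(0,T)$. By Lemma \ref{lip}, $C^{-1}\le f^\tau\le C$ on $J\times X$. Along a subsequence, $f^\tau$ has a weak-$*$ limit $f$ in $L^\infty(dt\otimes\mu)$, and $C^{-1}\le f\le C$.

Since $u^\tau\to U$ uniformly, $H_\chi(u^\tau_t)\to H_\chi(U_t)$ for every $t\in J$. Thus $H_\chi(U_t)=f_t\mu$ for almost every $t$. Moreover $D_\tau u^\tau\to\dot U$ weak-$*$, and $F^\tau\to\overline F:=F(t,z,U)$ uniformly. The convexity of the exponential gives
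\begin{equation}\label{sub}
\dot U+\overline F\le\log f.
\end{equation}

\step{Step 2: The reverse inequality.} Let $\phi$ be as in Lemma \ref{chain}, and let $[t,t+\sigma]\subset J$ with $\sigma$ small. Apply that lemma to the functions $u_k$ from $u^\tau_t$ to $u^\tau_{t+\sigma}$, with $\ell\le C(\sigma+\tau)$. We get
\[
\int_t^{t+\sigma}\!\!\int\phi\,(\log f^\tau-F^\tau)f^\tau\,d\mu\,ds\le\int\phi\,(u^\tau_{t+\sigma}-u^\tau_t)H_\chi(u^\tau_t)+C(\sigma+\tau)^{3/2}+C\tau.
\]
Let $\tau\to0$. On the left we use the convexity of $x\log x$, and on the right we use (P3). This gives
\[
\int_t^{t+\sigma}\!\!\int\phi\,(\log f-\overline F)f\,d\mu\,ds\le\int\phi\,(U_{t+\sigma}-U_t)H_\chi(U_t)+C\sigma^{3/2}.
\]
Divide by $\sigma$ and let $\sigma\to0$. For almost every $t$, Lebesgue's differentiation theorem and dominated convergence yield
\[
\int\phi\,(\log f_t-\overline F_t-\dot U_t)f_t\,d\mu\le0.
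\]
By \eqref{sub} the integrand is nonnegative, and $f>0$. Hence equality holds in \eqref{sub}, which is \eqref{flow}.

\step{Step 3: The initial condition.} Let $v\in\SH(X)$ satisfy $v\le h_0$ $\mu$-almost everywhere and $v^*\le h(0,\cdot)$ on $\partial X$. The barrier \eqref{barrier} with $a=0$ belongs to $\mathcal V_{t_1}$. So Lemma \ref{conv} gives
\begin{equation}\label{lower}
U_t\ge v-c(t)\quad\text{for small }t,
\end{equation}
where $c$ depends on $\|v\|$. In particular $U_{0+}\ge h_0$.

On the other hand, $\log x\le x$ gives $u_k-u_{k-1}\le\tau(f^\tau_{t_k}+C)$. By the CLN inequality, $\int\phi\,(u_k-u_{k-1})\,d\mu\le C\tau$. Summing and letting $\tau\to0$, we get $\int\phi\,(U_t-h_0)\,d\mu\le Ct$. Therefore $U_{0+}=h_0$ $\mu$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A solution is itself a subsolution of the required kind. Conversely, the existence of $\underline u$ gives \eqref{phi} and the local Lipschitz property of $h$, so Proposition \ref{exist} applies. By Lemma \ref{conv}, $\underline u\le U$ and $U_t^*\le h(t,\cdot)$. Thus $U$ has lateral values $h$ and solves the problem. Uniqueness follows from Theorem \ref{comp}.

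By Lemma \ref{mono}, $U_t$ converges everywhere to some $U_0\in\SH(X)$. We have $U_0=h_0$ $\mu$-almost everywhere, and $U_0\le b_0$ if $\partial X\neq\emptyset$. Hence $U_0\le\widehat h_0$. The reverse inequality follows from \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corclosed}]
Necessity was noted in Section \ref{parpot}. Existence is Proposition \ref{exist}, and uniqueness is Theorem \ref{comp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpsc}]
Subtracting $\rho$ from the unknown changes the background form to $dd^c\rho$ and leaves the lateral data unchanged. So all the preceding results apply, and we use them for the original unknown.

\step{Step 1: Necessity.} Let $u$ be a solution. Condition (i) follows by passing to the boundary in the Lipschitz bound for $u$. For a suitable $t$ we have $\mu\le CH_m(u_t)$. Choose $g_j\in C^\infty(\overline X)$ with $-1/j\le g_j+h(t,\cdot)\le0$ on $\partial X$, and $A_j$ such that $g_j+A_j\rho$ is $m$-sh. The function $\psi=(\sup_j(g_j+A_j\rho))^*$ lies below the $\Delta_\omega$-harmonic extension of $-h(t,\cdot)$. So it is bounded and $m$-sh, with boundary values $-h(t,\cdot)$. Then $\varphi=C^{1/m}(u_t+\psi)$ satisfies (ii).

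\step{Step 2: Sufficiency.} Assume (i) and (ii), and let $U$ be as in Proposition \ref{exist}. Given $S<T$ and $\eps>0$, choose $\tilde h\in C^\infty([0,S]\times\overline X)$ with $|\tilde h-h|\le\eps$ on $[0,S]\times\partial X$. Put
\[
v_t=h_0+\tilde h(t,\cdot)-\tilde h(0,\cdot)+A(\rho+\varphi)-2\eps.
\]
For large $A$, each $v_t$ is $m$-sh and $H_m(v_t)\ge A^m\mu$. Since $\rho,\varphi\le0$, the quantity $\dot v+F(t,z,v)$ is bounded above independently of $A$. Hence $v\in\mathcal V_S$ for large $A$, and its lateral values are at least $h-4\eps$. As $v\le U$ and $\eps$ is arbitrary, $U$ has lateral values $h$ and solves the problem. Uniqueness and the initial trace follow from Theorem \ref{main}.

The convergence to $h$ is joint in $(t,z)$. For $t>0$ this follows from the Lipschitz bound, and at $t=0$ from $h_0-c(t)\le U_t\le b_t$.

\step{Step 3: Continuity.} Let $X\Subset\mathbb C^n$ and $\mu=g\,dV$ with $g\in L^p$, $p>n/m$. Condition (ii) holds by (P5). For almost every $t$, $H_m(U_t)$ has an $L^p$ density, so $U_t\in C^0(\overline X)$ by (P5). The Lipschitz bound in time then gives continuity on $(0,T)\times\overline X$.

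Suppose that $\widehat h_0$ is continuous. It has boundary values $h(0,\cdot)$, and $U_t\to\widehat h_0$ pointwise on $\overline X$. By Lemma \ref{mono},
\[
\widehat h_0-c(t')\le U_{t'}\le U_t+c(t)\qquad\text{for small }0<t'<t.
\]
Each point of $\overline X$ has a neighborhood on which $U_t+c(t)<\widehat h_0+\eps$ for some $t$. By compactness, $U_{t'}\to\widehat h_0$ uniformly.
\end{proof}

\begin{remark}
In Corollaries \ref{corpsc} and \ref{corclosed}, the conditions on the measure and on the time regularity of the lateral data are necessary. We do not claim that the conditions on $F$ are optimal. Twist terms and lateral data that are merely continuous in time would call for a class of solutions larger than that of parabolic potentials. We have not treated that class, nor degenerate or time-dependent forms $\chi$.
\end{remark}

\end{document}
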